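\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Monadic Decomposition Theorem\\
for Integer Linear Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A formula is monadically decomposable if it can be rewritten so that no atom
mentions two different variables. Hague, Lin, R\"ummer and Wu proved that this
property is coNP-complete for quantifier-free Presburger formulas, and that
decompositions can be built in exponential time. We give a short and elementary
proof of their theorem. A formula is decomposable exactly when adding the
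product of its moduli to a large variable never changes its truth value, and
Cramer's rule says how large is large enough. The only imported result is that
quantifier-free satisfiability is in NP. We then obtain the variadic form of
the theorem from the same lemmas, by treating the threshold for ``large'' as a
variable.
\end{abstract}

\section{Introduction}

A formula is \emph{monadically decomposable} if it is equivalent to a Boolean
combination of formulas with one variable each. Over the natural numbers,
$2x+y\ge 3$ has this property, being equivalent to
$x\ge2\vee(x\ge1\wedge y\ge1)\vee y\ge3$, whereas $x\le y$ does not.

For Presburger arithmetic, decidability of the property goes back to Ginsburg
and Spanier~\cite{GS66}. Libkin~\cite{Lib03} treated other theories and
arbitrary partitions of the variables, and Veanes \emph{et al.}~\cite{VBNB17}
brought the question to SMT solving. Hague, Lin, R\"ummer and
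Wu~\cite{HLRW20} determined its complexity for quantifier-free Presburger
formulas.

We know of three proofs of their coNP upper bound. The original one compares
two arbitrary large values of a variable that satisfy the same congruences. It
expands the congruences, pumps both values along arithmetic progressions,
analyses a disjunctive normal form, and appeals to bounds on the generators of
semilinear sets~\cite{Pot91,CH16}. The resulting bound was improved
in~\cite[Proposition~3]{CHM22}. The second proof, by Bergstr\"a{\ss}er
\emph{et al.}~\cite{BGLZ24}, expresses non-decomposability by an infinite
clique and rests on an elimination procedure for Ramsey quantifiers over
existential formulas. The third, by Rojas Collins \emph{et al.}~\cite{RKZ25},
decides the more general problem of recognizable separability, using
hyperlinear sets, Dickson's lemma and subgroup separability. The last two
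concern the decision problem rather than the construction of decompositions.
On the latter question, Ganardi and Ricros~\cite{GR26} recently proved that
exponential size is unavoidable even for unrestricted Boolean
combinations.\footnote{Our account of~\cite{CHM22} follows~\cite{RKZ25}, and
our account of~\cite{GR26} follows its abstract.}

\paragraph{Contributions.}
We give a simpler proof of the whole of the main theorem of~\cite{HLRW20}.

\begin{theorem}[Monadic Decomposability~\cite{HLRW20}]\label{thm:mon}
Monadic decomposability of quantifier-free Presburger formulas is
coNP-complete, and reduces in polynomial time to unsatisfiability of such
formulas. A decomposition of a decomposable formula can be computed in
exponential time.
\end{theorem}

The simplification is to compare a value $x$ only with $x+M$, where $M$ is the
product of the moduli. Congruences cannot see this shift, so they need no
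separate treatment. For a decomposable formula, the values of $x$ at which the
shift matters form a finite union of finite sets, and this observation replaces
the double pumping argument. What remains is to bound a \emph{single}
coordinate, which can be done by linear algebra over $\Q$ without any theory of
semilinear sets. The decomposition is then the truth table of the formula on a
finite box.

The second theorem of~\cite{HLRW20} needs no further lemma.

\begin{theorem}[Variadic Decomposability~\cite{HLRW20}]\label{thm:var}
All assertions of Theorem~\ref{thm:mon} hold for $\Pi$-decomposability, where
the partition $\Pi$ of the variables is part of the input.
\end{theorem}

Several ingredients are borrowed. From~\cite{HLRW20} we keep the plan of
showing first that a bound exists and then that it is small, as well as the
idea of tracking linear forms in the variadic case. The hardness reduction is
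also theirs, with fresh variables in place of primes as in~\cite{May23}.
Lemma~\ref{lem:sections} is the easy half of the known finite-index
criterion~\cite{Lib03,VBNB17}. Describing monadic sets by a threshold and a
period is classical (see~\cite{GS66,RKZ25}). Lemma~\ref{lem:bound} is a bound
of a standard kind, and we prove it by the vertex-or-ray argument of linear
programming~\cite{Sch86}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Theorem~\ref{thm:mon} is proved in
Section~\ref{sec:mon} and Theorem~\ref{thm:var} in Section~\ref{sec:var}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Presburger Syntax}

We work in the setting of~\cite{HLRW20}. Variables range over
$\N=\{0,1,\dots\}$. A \emph{formula} is a Boolean combination of
\emph{inequalities} $\sum_i a_ix_i\le b$ or $\sum_i a_ix_i\ge b$ and
\emph{congruences} $ax\equiv_k by$ or $x\equiv_k c$. Here $a_i,a,b,c,k$ are
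integers written in binary, with $k\ge1$ and $0\le c<k$. Equalities and strict
inequalities are abbreviations. Exponential means $2^{|\phi|^{O(1)}}$, where
$|\phi|$ is the length of the input formula.

The \emph{period} of $\phi$ is the product of its moduli $k$. The truth of each
congruence depends only on the residues of the variables modulo the period. The
\emph{norm} $\norm\phi$ is one more than the largest absolute value of a
coefficient or constant in an inequality of $\phi$. An empty product is $1$ and
an empty maximum is $0$. Period and norm both have $O(|\phi|)$ bits.

We use one result without proof.

\begin{proposition}[\cite{BT76,GS78}]\label{prop:np}
Satisfiability of quantifier-free Presburger formulas is in NP.
\end{proposition}

\subsection{Monadic and Variadic Decomposability}

\begin{definition}[$\Pi$-Decomposable]
Let $\Pi$ be a partition of the variables of $\phi$. A
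\emph{$\Pi$-decomposition} of $\phi$ is an equivalent Boolean combination of
formulas, each of which takes its variables from a single part of $\Pi$. It is
\emph{monadic} if all parts are singletons. We call $\phi$
\emph{$\Pi$-decomposable}, or \emph{monadically decomposable}, if it has such a
decomposition.
\end{definition}

Let $Y$ be a set of variables of $\phi$. If we fix values for all other
variables, then $\phi$ defines a subset of $\N^Y$, which we call a
\emph{section} of $\phi$ on $Y$. Different values may give the same section.

\begin{lemma}[Sections]\label{lem:sections}
A $\Pi$-decomposable formula has only finitely many sections on each
$Y\in\Pi$.
\end{lemma}
\begin{proof}
Fix a decomposition. A section on $Y$ is determined by the truth values of the
finitely many formulas of the decomposition that belong to the other parts.
\end{proof}

\section{Monadic Decomposability}\label{sec:mon}

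\subsection{Lower Bound}

\begin{lemma}[coNP-Hardness]\label{lem:hard}
Monadic decomposability is coNP-hard.
\end{lemma}
\begin{proof}
Unsatisfiability of formulas $\psi(\bar z)$ is coNP-hard, since the atoms
$z_j\ge1$ can serve as propositional variables. Take fresh variables $x,y$ and
put $\phi=(\psi(\bar z)\wedge x=y)$. If $\psi$ is unsatisfiable, then $\phi$ is
equivalent to \emph{false} and is decomposable. Otherwise every singleton is a
section of $\phi$ on $x$, and $\phi$ is not decomposable by
Lemma~\ref{lem:sections}.
\end{proof}

\subsection{Upper Bound}

Let $\phi(x_1,\dots,x_n)$ have period $M$, and let $\bar e_i$ be the $i$th unit
vector. Define
\[
  \chi_i(\bar x)\;=\;\neg\bigl(\phi(\bar x)\leftrightarrow
  \phi(\bar x+M\bar e_i)\bigr)
  \qquad\text{and}\qquad
  B\;=\;\bigl(n(M+1)\norm\phi\bigr)^n+1 .
\]
To write down $\phi(\bar x+M\bar e_i)$, replace the constant $b$ of each
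inequality by $b-a_iM$ and leave the congruences alone. In particular,
$\norm{\chi_i}\le(M+1)\norm\phi$.

\begin{proposition}[Shift Test]\label{prop:mon}
The formula $\phi$ is monadically decomposable iff
\begin{equation}\label{eq:test}
  \bigvee_{i=1}^n\bigl(x_i\ge B\wedge\chi_i(\bar x)\bigr)
\end{equation}
is unsatisfiable. In that case a decomposition can be computed in exponential
time.
\end{proposition}

Since $B$ has $O(|\phi|^2)$ bits, formula~\eqref{eq:test} can be computed in
polynomial time. This is the required reduction, and by
Proposition~\ref{prop:np} it places the problem in coNP. Theorem~\ref{thm:mon}
thus follows from Lemma~\ref{lem:hard} and Proposition~\ref{prop:mon}, whose
two directions we prove next.

\subsubsection*{Example}

For $x_1\le x_2$ we have $M=1$, and $\chi_1$ is equivalent to $x_1=x_2$. So
$(B,B)$ satisfies~\eqref{eq:test}. For
$2x_1+x_2\ge3\wedge x_1\equiv_2x_2$ we have $M=2$. The solutions of $\chi_1$
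are $(0,0)$ and $(0,2)$, and the only solution of $\chi_2$ is $(0,2)$. So
\eqref{eq:test} is unsatisfiable.

\subsection{Soundness}

Suppose that \eqref{eq:test} is unsatisfiable. Then subtracting $M$ from a
coordinate that is at least $B+M$ never changes the truth value of $\phi$.
Repeated subtraction brings every point into the box $C=\{0,\dots,B+M-1\}^n$.
A coordinate $x$ ends at the value $c$ iff it satisfies
\[
  \Delta_c(x)\;=\;
  \begin{cases}
    x=c & \text{if } c<B,\\
    x\ge B\,\wedge\, x\equiv_M (c\bmod M) & \text{if } B\le c<B+M.
  \end{cases}
\]
Hence $\phi$ has the monadic decomposition
\[
  \bigvee_{\bar c\in C\,:\ \phi(\bar c)\text{ holds}}
  \Delta_{c_1}(x_1)\wedge\dots\wedge\Delta_{c_n}(x_n).
\]
We compute it by evaluating $\phi$ at the $(B+M)^n=2^{O(|\phi|^3)}$ points of
$C$.

\subsection{Completeness}

Suppose that $\phi$ is monadically decomposable, and fix $i$. We must show that
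$x_i<B$ in every solution of $\chi_i$.

\subsubsection*{Existence of a Bound}

Call $a\in\N$ a \emph{break} of a set $S\subseteq\N$ if exactly one of $a$ and
$a+M$ lies in $S$. The values of $x_i$ in the solutions of $\chi_i$ are
precisely the breaks of the sections of $\phi$ on $x_i$.

Each section has finitely many breaks: once the other variables are fixed,
every inequality has constant truth value for large $x_i$, and every congruence
is invariant under adding $M$. By Lemma~\ref{lem:sections} there are finitely
many sections. So $x_i$ takes finitely many values in the solutions of
$\chi_i$.

\subsubsection*{Size of the Bound}

By the next lemma these values are at most $(n\norm{\chi_i})^n<B$. This
completes the proof of Proposition~\ref{prop:mon}, and hence of
Theorem~\ref{thm:mon}.

\begin{lemma}[Finite Implies Small]\label{lem:bound}
If a variable takes only finitely many values in the solutions of a formula
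$\chi(z_1,\dots,z_n)$, then these values are at most $(n\norm\chi)^n$.
\end{lemma}
\begin{proof}
Say the variable is $z_1$, and suppose that $\bar s$ is a solution with
$s_1>(n\norm\chi)^n$. Take the inequalities of $\chi$ that hold at $\bar s$,
the integer negations of the others (such as $f\ge b+1$ for $f\le b$), and
$z_1,\dots,z_n\ge0$. Write each of these \emph{constraints} as $f(\bar z)\le b$
with $f$ a linear form. Their coefficients and constants have absolute value at
most $\norm\chi$, and they define a polyhedron $P\subseteq\Q^n$ containing
$\bar s$.

Among the points $\bar p\in P$ with $p_1\ge s_1$, choose one at which as many
constraints as possible are \emph{tight}, that is, hold with equality. If $n$
tight constraints had linearly independent forms $f$, Cramer's rule would give
$p_1\le n!\,\norm\chi^n<s_1$. So there is a nonzero $\bar d\in\Z^n$ with
$f(\bar d)=0$ for all tight constraints. Choose its sign so that either
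$d_1>0$, or $d_1=0$ and $\bar d$ has a negative entry.

The ray $\bar p+\lambda\bar d$, $\lambda\ge0$, never leaves $P$. Otherwise its
last point in $P$ would keep all tight constraints, gain another, and still
have first coordinate at least $s_1$. Hence $f(\bar d)\le0$ for every
constraint. In particular $\bar d$ has no negative entry, so $d_1>0$.

Let $K$ be the period of $\chi$. For every $j\in\N$, the point
$\bar s+jK\bar d$ lies in $P$ and is congruent to $\bar s$ modulo $K$. It
therefore satisfies the same atoms as $\bar s$, and is a solution of $\chi$.
Thus $z_1$ takes infinitely many values, a contradiction.
\end{proof}

\section{Variadic Decomposability}\label{sec:var}

When parts contain several variables, it is linear forms that become large, and
several may do so at once. We return to a single coordinate by making the
threshold a variable.

\subsection{Upper Bound}

Let $\phi(x_1,\dots,x_n)$ have period $M$, and let $\Pi=\{Y_1,\dots,Y_m\}$.
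Split the left-hand side of each inequality as $f_1+\dots+f_m$, where $f_j$
uses only variables of $Y_j$. Let $F$ be the set of all these summands. For
$n$-tuples $\bar u,\bar v$, let $\bar u\approx_t\bar v$ stand for
\[
  \bigwedge_{i=1}^n u_i\equiv_M v_i\ \wedge\
  \bigwedge_{f\in F}\Bigl(f(\bar u)=f(\bar v)\ \vee\
  f(\bar u),f(\bar v)>t\ \vee\ f(\bar u),f(\bar v)<-t\Bigr).
\]
For each $t\in\N$ this is an equivalence relation on $\N^n$.\footnote{The signs
matter. The test (DC-$\hat r$), as printed in the technical
report~\cite{HLRW20}, groups large values by $|f|\ge B$ alone. It thus compares
$(B,0)$ with $(0,B)$ for $x_1-x_2\ge0\wedge y\ge0$ and rejects this formula,
although it is $\{\{x_1,x_2\},\{y\}\}$-decomposable.} It is also a formula in
the variables $t,\bar u,\bar v$. Define
\[
  \chi(t,\bar u,\bar v)\;=\;
  \bar u\approx_t\bar v\wedge\phi(\bar u)\wedge\neg\phi(\bar v)
  \qquad\text{and}\qquad
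  T\;=\;\bigl((2n+1)\norm\chi\bigr)^{2n+1}+1 .
\]

\begin{proposition}[Threshold Test]\label{prop:var}
The formula $\phi$ is $\Pi$-decomposable iff $\chi(T,\bar u,\bar v)$ is
unsatisfiable. In that case a $\Pi$-decomposition can be computed in
exponential time.
\end{proposition}

Both $\chi$ and $T$ are computable in polynomial time, and hardness is
inherited from the monadic case. So Propositions~\ref{prop:np}
and~\ref{prop:var} give Theorem~\ref{thm:var}.

\subsection{Soundness}

If $\chi(T,\bar u,\bar v)$ is unsatisfiable, then $\phi$ defines a union of
$\approx_T$-classes. A class is described by a conjunction $\Delta$ that fixes
the residue of each variable modulo $M$ and contains, for each $f\in F$, one of
the conditions
\[
  f<-T,\quad f=-T,\quad f=-T+1,\quad\dots,\quad f=T,\quad f>T .
\]
Each such conjunction defines a class or the empty set, and each of its atoms
stays within one part of $\Pi$. Hence the disjunction of those $\Delta$ for
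which $\Delta\wedge\phi$ is satisfiable is a $\Pi$-decomposition. Finding them
takes $M^n(2T+3)^{|F|}$ satisfiability tests of polynomial size, which is
exponential time in total by Proposition~\ref{prop:np}.

\subsection{Completeness}

Suppose that $\phi$ is $\Pi$-decomposable. By Lemma~\ref{lem:sections} it has
finitely many sections on the parts of $\Pi$. For each of them, choose one
defining formula obtained by substituting constants into $\phi$. The
inequalities of these formulas have the shape $f\le b$ or $f\ge b$, with
$f\in F$ and $b\in\Z$. Let $t_0$ bound all the finitely many numbers $|b|$.

Let $t\ge t_0$ and $\bar u\approx_t\bar v$. No atom of a chosen formula
distinguishes $\bar u$ from $\bar v$. So for each $j$, the restrictions of
$\bar u$ and $\bar v$ to $Y_j$ belong to the same sections on $Y_j$. We can
therefore turn $\bar u$ into $\bar v$, one part at a time, without changing the
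truth value of $\phi$.

It follows that $t<t_0$ in every solution of $\chi$. By Lemma~\ref{lem:bound},
$t<T$ in every solution, so $\chi(T,\bar u,\bar v)$ is unsatisfiable. This
proves Proposition~\ref{prop:var}.

\section{Conclusion}

Both theorems of~\cite{HLRW20} come down to two facts: a decomposable formula
has finitely many sections, and a variable with finitely many values has only
small ones. The heavier methods remain useful for other purposes. Ramsey
quantifiers give queries of linear size and also handle real
variables~\cite{BGLZ24}, while the method of~\cite{RKZ25} separates arbitrary
semilinear sets. The argument above does not attempt these extensions.

\begin{thebibliography}{99}

\bibitem{BGLZ24}
P.~Bergstr\"a{\ss}er, M.~Ganardi, A.~W. Lin, and G.~Zetzsche.
Ramsey quantifiers in linear arithmetics.
\emph{Proc. ACM Program. Lang.}, 8(POPL), 2024. arXiv:2311.04031.

\bibitem{BT76}
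I.~Borosh and L.~B. Treybig.
Bounds on positive integral solutions of linear Diophantine equations.
\emph{Proc. Amer. Math. Soc.}, 55:299--304, 1976.

\bibitem{CH16}
D.~Chistikov and C.~Haase.
The taming of the semi-linear set. In \emph{ICALP}, 2016.

\bibitem{CHM22}
D.~Chistikov, C.~Haase, and A.~Mansutti.
Quantifier elimination for counting extensions of Presburger arithmetic.
In \emph{FoSSaCS}, 2022.

\bibitem{GR26}
M.~Ganardi and M.~Ricros.
Constructing small monadic decompositions in Presburger arithmetic.
In \emph{LICS}, 2026. doi:10.4230/LIPIcs.LICS.2026.47.

\bibitem{GS78}
J.~von zur Gathen and M.~Sieveking.
A bound on solutions of linear integer equalities and inequalities.
\emph{Proc. Amer. Math. Soc.}, 72:155--158, 1978.

\bibitem{GS66}
S.~Ginsburg and E.~H. Spanier.
Bounded regular sets.
\emph{Proc. Amer. Math. Soc.}, 17:1043--1049, 1966.

\bibitem{HLRW20}
M.~Hague, A.~W. Lin, P.~R\"ummer, and Z.~Wu.
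Monadic decomposition in integer linear arithmetic.
In \emph{IJCAR}, 2020. Technical report: arXiv:2004.12371.

\bibitem{Lib03}
L.~Libkin.
Variable independence for first-order definable constraints.
\emph{ACM Trans. Comput. Log.}, 4(4):431--451, 2003.

\bibitem{May23}
A.~Mayorov.
Variable independence in linear real arithmetic.
Bachelor thesis, RPTU Kaiserslautern-Landau, 2023. arXiv:2307.09499.

\bibitem{Pot91}
L.~Pottier.
Minimal solutions of linear Diophantine systems: bounds and algorithms.
In \emph{RTA}, 1991.

\bibitem{RKZ25}
E.~Rojas Collins, C.~K\"ocher, and G.~Zetzsche.
The complexity of separability for semilinear sets and Parikh automata.
In \emph{MFCS}, 2025. arXiv:2410.00548.

\bibitem{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{VBNB17}
M.~Veanes, N.~Bj{\o}rner, L.~Nachmanson, and S.~Bereg.
Monadic decomposition. \emph{J. ACM}, 64(2), Article 14, 2017.

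\end{thebibliography}

\end{document}
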